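\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title[Approximation of vector fields with integer fluxes]{An explicit strong $L^p$-approximation of vector fields with integer fluxes on $B^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for every $p\in[1,+\infty)$, an $L^p$ vector field on the unit ball $B\subset\R^3$ with integer fluxes through cubes is a strong limit of fields that are smooth away from finitely many integer point singularities. The approximating fields are given by an explicit linear formula in the fluxes through the faces of a cubic grid, and no boundary value problem has to be solved. The same formula shows that the field is divergence free when $p\ge 3/2$.
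\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}
We write $B_r(y)$ for the open ball in $\R^3$ with centre $y$ and radius $r$, and we put $B_r:=B_r(0)$, $B:=B_1$. We also put $C:=(-1/2,1/2)^3$ and $C_r(y):=y+rC$. The canonical basis is $e_1,e_2,e_3$, and the components of a vector field $X$ are $X^1,X^2,X^3$. The symbol $\|\cdot\|_p$ stands for the norm of $L^p(\R^3)$. The letter $K$ denotes constants that depend only on $p$ and may change from line to line.

A field $X\in L^p(B;\R^3)$ is identified with a Borel representative, extended by zero outside $B$. For $x_0\in B$, let $r_{x_0}:=\dist(x_0,\partial B)/\sqrt3$. The coarea formula gives
\begin{equation}\label{eq:coarea}
\int_0^{r_{x_0}}\int_{\partial C_r(x_0)}|X|\,d\Hh^2\,dr\le 2\|X\|_{L^1(B)}.
\end{equation}
Hence the outward flux
\[
\Phi_X(x_0,r):=\int_{\partial C_r(x_0)}X\cdot\nu\,d\Hh^2
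\]
is a well defined element of $L^1(0,r_{x_0})$ as a function of $r$.

\subsection{Aim of the paper and previous work}
Fields whose divergence is a finite sum of Dirac masses with integer weights describe the curvatures of $U(1)$-bundles with point singularities. They also describe the topological singularities of maps from $B$ to $S^2$. Their strong $L^p$-closure is the class of fields with integer fluxes, which is the setting of the abelian Yang--Mills problem in supercritical dimension (see \cite{PR11}). This characterization was announced by Kessel and Rivi\`ere \cite{KR08} and proved by Caniato \cite{Can20}. Petrache \cite{Pet13} obtained a planar version. Caniato and Gaia \cite{CG26} simplified the argument and extended it to every dimension, and theirs is the simplest earlier proof known to us.

These proofs follow the scheme that Bethuel \cite{Bet91} used for Sobolev maps. One selects a decomposition into small cells, regularizes the field on their boundaries, and extends it inside each cell. The pieces are then glued and smoothed again. In \cite{Pet13,Can20} the extension is harmonic on the cells with zero flux and radial on the others.

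Our aim is to show that this scheme can be avoided. We discard the trace of the field on the faces of the grid and keep only one number per face, its flux. These numbers already determine the field up to a small error in $L^p$, and the approximation is obtained from them by linear interpolation with fixed kernels.

The ingredients have well known antecedents. The selection of a grid by averaging over its translations is used in \cite{Can20,CG26}, and our Lemma \ref{L:lattice} is a variant of the selection lemmata there. Van Schaftingen \cite{VS14} used the same averaging to bound the error of affine interpolation by a modulus of continuity, and our error estimate follows that pattern. Interpolation of face fluxes that commutes with the divergence goes back to Raviart and Thomas \cite{RT77}. The kernels of Section \ref{S:smooth} are a $C^\infty$ version of the composite B-splines used for this purpose in numerical analysis (see e.g.\ \cite{GG24}). The field in Lemma \ref{L:W} is Bogovski\u{\i}'s kernel \cite{Bog79}. Counting the cells with nonzero flux by an $L^p$ bound is also done in \cite{Pet13,Can20}. What we contribute is the observation that these devices combine into a single formula which proves the theorem. No result from the papers just mentioned is used below.

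\subsection{Statement of the results}
Throughout, $p\in[1,+\infty)$.

\begin{dfn}\label{D:Z}
A field $X\in L^p(B;\R^3)$ has \textbf{integer fluxes} if, for every $x_0\in B$, we have $\Phi_X(x_0,r)\in\Z$ for a.e.\ $r\in(0,r_{x_0})$. These fields form the class $L^p_\Z(B)$.
\end{dfn}

\begin{rem}\label{R:closed}
The class $L^p_\Z(B)$ is strongly closed. If $X_k\to X$ in $L^p(B)$ and $x_0\in B$, then \eqref{eq:coarea} shows that $\Phi_{X_k}(x_0,\cdot)\to\Phi_X(x_0,\cdot)$ in $L^1$. A subsequence converges a.e., so integrality passes to the limit.
\end{rem}

\begin{dfn}\label{D:R}
A field $X\in L^p(B;\R^3)$ has \textbf{finitely many integer singularities} if there are points $x_1,\dots,x_m\in B$ and integers $d_1,\dots,d_m$, with $m\ge0$, such that $X$ is smooth on $B\setminus\{x_1,\dots,x_m\}$ and
\[
\Div X=\sum_{j=1}^m d_j\delta_{x_j}\qquad\text{in }\mathcal D'(B).
\]
These fields form the class $L^p_R(B)$.
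\end{dfn}

\begin{rem}\label{R:incl}
We have $L^p_R(B)\subset L^p_\Z(B)$. Given $x_0$, the surface $\partial C_r(x_0)$ misses the points $x_j$ for all but finitely many $r<r_{x_0}$. For such $r$, test $\Div X$ against mollifications of the indicator function of $C_r(x_0)$. Since $X$ is smooth near $\partial C_r(x_0)$, in the limit we obtain $\Phi_X(x_0,r)=\sum_{x_j\in C_r(x_0)}d_j$.
\end{rem}

\begin{thm}\label{T:main}
Let $p\in[1,+\infty)$ and $X\in L^p_\Z(B)$. Then there are fields $X_k\in L^p_R(B)$ such that
\[
\|X_k-X\|_{L^p(B)}\to0\qquad\text{as }k\to\infty.
\]
If $p\ge3/2$, the fields $X_k$ can be taken smooth and divergence free.
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{Can20} is stated for $2$-forms. To a field $X$ associate
\[
F:=2\pi\big(X^1\,dx^2\wedge dx^3+X^2\,dx^3\wedge dx^1+X^3\,dx^1\wedge dx^2\big).
\]
Then $dF=2\pi(\Div X)\,dx^1\wedge dx^2\wedge dx^3$, and the integral of $F$ over $\partial C_r(x_0)$ is $2\pi\Phi_X(x_0,r)$. This correspondence maps $L^p_\Z(B)$ and $L^p_R(B)$ onto the classes $\Omega^2_{p,\Z}(B)$ and $\Omega^2_{p,R}(B)$ of \cite{Can20}. (Integrality is required there at a.e.\ Lebesgue point of $\Phi_X(x_0,\cdot)$, which is the same as at a.e.\ $r$.) So the first assertion of Theorem \ref{T:main} is exactly that theorem.
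\end{rem}

Together with Remarks \ref{R:closed} and \ref{R:incl}, the theorem identifies the closure.

\begin{cor}\label{C:closure}
For every $p\in[1,+\infty)$, the strong $L^p$-closure of $L^p_R(B)$ is $L^p_\Z(B)$.
\end{cor}

The proof is arranged as follows. In Section \ref{S:lattice} we choose a lattice of mesh $\eps$ such that the cubes centred at its points have integer fluxes $d(y)$ and the averages of $X$ on their faces are close to $X$. In Section \ref{S:smooth} we interpolate these averages by a smooth field $Y$, whose divergence is a sum of bumps of masses $d(y)$. In Section \ref{S:radial} we add a small field $Z$ which turns each bump into the Dirac mass $d(y)\delta_y$. In Section \ref{S:final} a slight dilation of $Y+Z$ gives the approximation, and we deduce the following description of the class for large $p$, also stated in \cite{Can20,CG26}.

\begin{cor}\label{C:large}
If $p\ge3/2$, then $L^p_\Z(B)$ is the set of divergence free fields in $L^p(B;\R^3)$.
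\end{cor}

\section{Choice of the lattices}\label{S:lattice}

Fix $X\in L^p_\Z(B)$. For $\eps>0$, put
\[
\omega_\eps:=\sup_{|h|\le4\eps}\|X(\cdot+h)-X\|_p.
\]
Translations are continuous in $L^p$, so $\omega_\eps\to0$ as $\eps\to0^+$.

Let $S_i$ be the face of $C$ with outer normal $e_i$. For $y\in\R^3$, define
\begin{equation}\label{eq:Ad}
A_i(y):=\int_{S_i}X^i(y+\eps s)\,d\Hh^2(s),
\qquad
d(y):=\eps^2\sum_{i=1}^3\big(A_i(y)-A_i(y-\eps e_i)\big),
\end{equation}
with $A_i(y):=0$ when the integral is not absolutely convergent. These are Borel functions of $(y,\eps)$, and they vanish for large $|y|$. The faces of $C_\eps(y)$ are $y+\eps S_i$, with normal $e_i$, and $y-\eps e_i+\eps S_i$, with normal $-e_i$. Hence $d(y)=\Phi_X(y,\eps)$ whenever $X$ is integrable on $\partial C_\eps(y)$.

\begin{lem}\label{L:lattice}
For a.e.\ $\eps\in(0,1/8)$ there is a lattice $\Lambda=a+\eps\Z^3$ such that $d(y)\in\Z$ for every $y\in\Lambda':=\Lambda\cap B_{1-2\eps}$, and
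\begin{equation}\label{eq:lattice}
\sum_{y\in\Lambda}E(y)\le K\omega_\eps^p,
\qquad\text{where}\quad
E(y):=\sum_{i=1}^3\int_{B_{3\eps}(y)}|A_i(y)-X^i(x)|^p\,dx+\eps^{3-2p}|d(y)|^p.
\end{equation}
\end{lem}

\begin{proof}
If $y\in B_{1-2\eps}$, then $\eps<r_y$. By Definition \ref{D:Z} and Fubini's theorem in $(y,\eps)$, for a.e.\ $\eps\in(0,1/8)$ we therefore have $d(y)\in\Z$ for a.e.\ $y\in B_{1-2\eps}$. Fix such an $\eps$. Since $\Z^3$ is countable, the integrality condition holds for a.e.\ $a\in\eps C$.

The face $S_i$ has unit area and lies in $B$, so Minkowski's inequality gives
\[
\|A_i-X^i(\cdot+h)\|_p\le\int_{S_i}\|X^i(\cdot+\eps s)-X^i(\cdot+h)\|_p\,d\Hh^2(s)\le\omega_\eps
\qquad\text{for }|h|\le3\eps.
\]
Taking $h=0$ and $h=\eps e_i$, we get $\|A_i-A_i(\cdot-\eps e_i)\|_p\le2\omega_\eps$, and thus $\|d\|_p\le6\eps^2\omega_\eps$. Consequently
\[
\int_{\eps C}\ \sum_{y\in a+\eps\Z^3}E(y)\,da
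=\int_{\R^3}E
=\sum_{i=1}^3\int_{B_{3\eps}}\|A_i-X^i(\cdot+h)\|_p^p\,dh+\eps^{3-2p}\|d\|_p^p
\le K\eps^3\omega_\eps^p.
\]
As $\eps C$ has volume $\eps^3$, inequality \eqref{eq:lattice} holds for all $a$ in a set of positive measure. Some $a$ therefore satisfies both requirements.
\end{proof}

From now on, $\eps$, $\Lambda$ and $\Lambda'$ are as in Lemma \ref{L:lattice}.

\section{Smooth interpolation of the face averages}\label{S:smooth}

Fix once and for all a function $\rho\in C_c^\infty(C)$ with $\rho\ge0$ and $\int\rho=1$, and set
\[
\theta:=\mathbf 1_C*\rho,
\qquad
\theta_i(x):=\int_0^1\theta(x-te_i)\,dt.
\]
Then $\theta\in C_c^\infty(2C)$ and $\int\theta=1$. Since $2C\subset B_2$, we have $\theta_i\in C_c^\infty(B_3)$. All these functions take values in $[0,1]$. The integer translates of $C$ tile $\R^3$ up to a null set, so those of $\theta$ sum to $1$. From this and the fundamental theorem of calculus,
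\begin{equation}\label{eq:theta}
\sum_{z\in\Z^3}\theta_i(\cdot-z)=1,
\qquad
\partial_i\theta_i=\theta-\theta(\cdot-e_i).
\end{equation}
We define $Y\in C_c^\infty(\R^3;\R^3)$ by the finite sums
\[
Y^i(x):=\sum_{y\in\Lambda}A_i(y)\,\theta_i\Big(\frac{x-y}{\eps}\Big),\qquad i=1,2,3.
\]

\begin{lem}\label{L:Y}
We have $\|Y-X\|_p\le K\omega_\eps$ and
\begin{equation}\label{eq:divY}
\Div Y=\sum_{y\in\Lambda}d(y)\,\eps^{-3}\theta\Big(\frac{\cdot-y}{\eps}\Big).
\end{equation}
\end{lem}

\begin{proof}
By the first identity in \eqref{eq:theta}, $Y^i(x)$ is a convex combination of the numbers $A_i(y)$ with $y\in\Lambda\cap B_{3\eps}(x)$. Hence
\[
|Y^i(x)-X^i(x)|^p\le\sum_{y\in\Lambda\cap B_{3\eps}(x)}|A_i(y)-X^i(x)|^p.
\]
Integrating in $x$ and using \eqref{eq:lattice} proves the estimate. By the second identity in \eqref{eq:theta} and a shift of the summation index,
\[
\partial_iY^i(x)=\eps^{-1}\sum_{y\in\Lambda}\big(A_i(y)-A_i(y-\eps e_i)\big)\,\theta\Big(\frac{x-y}{\eps}\Big).
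\]
Summing over $i$ and recalling \eqref{eq:Ad} gives \eqref{eq:divY}.
\end{proof}

\section{Radial correction at the lattice points}\label{S:radial}

\begin{lem}\label{L:W}
The field
\[
W(x):=x\int_1^\infty\theta(tx)\,t^2\,dt
\]
is smooth on $\R^3\setminus\{0\}$, vanishes outside $2C$, and belongs to $L^q(\R^3;\R^3)$ for $1\le q<3/2$. Moreover, $\Div W=\delta_0-\theta$ in $\mathcal D'(\R^3)$.
\end{lem}

\begin{proof}
The integrand vanishes when $tx\notin2C$, and in particular when $t\ge2/|x|$. This gives the smoothness, the statement on the support, and the bound $|W(x)|\le\frac83|x|^{-2}$, from which the integrability follows. For $\varphi\in C_c^\infty(\R^3)$, Fubini's theorem and the substitution $w=tx$ give
\[
-\int_{\R^3}W\cdot\nabla\varphi
=\int_{\R^3}\theta(w)\int_1^\infty\frac{d}{dt}\Big[\varphi\Big(\frac wt\Big)\Big]\,dt\,dw
=\varphi(0)-\int_{\R^3}\theta\varphi.\qedhere
\]
\end{proof}

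We define
\[
Z(x):=\sum_{y\in\Lambda'}d(y)\,\eps^{-2}\,W\Big(\frac{x-y}{\eps}\Big).
\]
By Lemma \ref{L:W} and scaling, $Z$ is smooth outside the finite set $\Lambda'$, and
\begin{equation}\label{eq:divZ}
\Div Z=\sum_{y\in\Lambda'}d(y)\Big(\delta_y-\eps^{-3}\theta\Big(\frac{\cdot-y}{\eps}\Big)\Big).
\end{equation}

\begin{lem}\label{L:Z}
If $p<3/2$, then $\|Z\|_p\le K\omega_\eps$. If $p\ge3/2$ and $\eps$ is small enough, then $d(y)=0$ for every $y\in\Lambda'$, so that $Z=0$.
\end{lem}

\begin{proof}
Let $p<3/2$. Since $W$ vanishes outside $2C$, at most $8$ terms of the sum defining $Z$ are nonzero at any point. By \eqref{eq:lattice},
\[
\|Z\|_p^p\le8^{p-1}\|W\|_p^p\;\eps^{3-2p}\sum_{y\in\Lambda'}|d(y)|^p\le K\omega_\eps^p.
\]
If $p\ge3/2$, then \eqref{eq:lattice} gives
\[
\sum_{y\in\Lambda'}|d(y)|^p\le K\eps^{2p-3}\omega_\eps^p\le K\omega_\eps^p.
\]
For small $\eps$ the right-hand side is less than $1$, so the integers $d(y)$, $y\in\Lambda'$, all vanish.
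\end{proof}

\section{Proof of the theorem and consequences}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $V:=Y+Z$ and $\lambda:=1-4\eps\in(1/2,1)$. The field $V$ is smooth outside $\Lambda'$. By Lemmata \ref{L:Y} and \ref{L:Z}, we have $\|V-X\|_p\le K\omega_\eps$ for small $\eps$.

If $y\in\Lambda\setminus\Lambda'$, then $|y|\ge1-2\eps$. The function $\theta((\cdot-y)/\eps)$ is supported in $B_{2\eps}(y)$, so it vanishes on $B_\lambda$. Adding \eqref{eq:divY} and \eqref{eq:divZ}, we find
\[
\Div V=\sum_{y\in\Lambda'\cap B_\lambda}d(y)\,\delta_y\qquad\text{in }\mathcal D'(B_\lambda).
\]
Define $X_\eps(x):=\lambda^2V(\lambda x)$ for $x\in B$. This field is smooth outside the points $y/\lambda$ with $y\in\Lambda'\cap B_\lambda$, and
\[
\Div X_\eps=\sum_{y\in\Lambda'\cap B_\lambda}d(y)\,\delta_{y/\lambda}\qquad\text{in }\mathcal D'(B).
\]
The weights are integers by Lemma \ref{L:lattice}, so $X_\eps\in L^p_R(B)$. If $p\ge3/2$ and $\eps$ is small, then $X_\eps$ is smooth and divergence free by Lemma \ref{L:Z}. Finally,
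\[
\|X_\eps-X\|_{L^p(B)}\le\lambda^{2-3/p}\|V-X\|_p+\|\lambda^2X(\lambda\,\cdot)-X\|_p.
\]
The first term is at most $K\omega_\eps$. The second tends to $0$ as $\lambda\to1$, because dilations are continuous in $L^p$. It remains to let $\eps\to0^+$ along a sequence of values allowed by Lemma \ref{L:lattice}.
\end{proof}

\subsection{The class $L^p_\Z(B)$ for $p\ge3/2$}

\begin{proof}[Proof of Corollary \ref{C:large}]
By Theorem \ref{T:main}, every $X\in L^p_\Z(B)$ is an $L^p$-limit of divergence free fields, so $\Div X=0$. Conversely, let $X\in L^p(B;\R^3)$ be divergence free. For $0<\lambda<1$, the field $X(\lambda\,\cdot)$ is divergence free on $B_{1/\lambda}$. Its mollifications at small scales are thus smooth and divergence free on $B$, and they belong to $L^p_R(B)$. Letting the scale tend to $0$ and then $\lambda\to1$, we see that $X$ lies in the closure of $L^p_R(B)$. By Corollary \ref{C:closure}, $X\in L^p_\Z(B)$.
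\end{proof}

\subsection{Other dimensions and domains}
The proof applies in $\R^n$ for every $n\ge2$. The factors $\eps^{\pm2}$, $\eps^{\pm3}$, $\lambda^2$ and $t^2$ become $\eps^{\pm(n-1)}$, $\eps^{\pm n}$, $\lambda^{n-1}$ and $t^{n-1}$. The weight $\eps^{3-2p}$ becomes $\eps^{n-(n-1)p}$, so the threshold $3/2$ becomes $n/(n-1)$. The other numerical constants are replaced by dimensional ones.

The shape of $B$ matters only in the final dilation. For a bounded convex open set $\Omega\ni0$, the distance from $\lambda\Omega$ to $\partial\Omega$ is at least $(1-\lambda)\dist(0,\partial\Omega)$, and one takes $\lambda=1-c\eps$ with $c=c(n,\Omega)$ large enough. In particular, this recovers the unweighted case of \cite[Theorem 1.1]{CG26} on the $n$-dimensional cube, $n\ge2$. We do not treat the weighted statements or the weak closure theorem of \cite{CG26}. Nor do we revisit the existence of minimal connections, which \cite{Can20} deduces from the approximation theorem.

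\end{document}
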